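\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\title{The Contact Law of a Viscoelastic String\\ as a Limit of the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the contact law that a viscous fluid imposes on a vibrating string. A viscoelastic string of radius $\eps$ moves above a rigid wall in a three-dimensional incompressible Navier--Stokes fluid of viscosity $\mu$, with no-slip conditions. We take string data of arbitrary size and work in the slender regime $\eps\ll\mu^2\ll1$. We prove that global weak solutions exist and that none of them touches the wall. After rescaling, all of them stay within $O(\sqrt\mu)$, uniformly in time, of the unique solution of an obstacle problem for the damped wave equation. In this problem impacts are inelastic, and the Signorini condition holds for the time integral of the contact force. After a transversal first impact the force itself is non-negative for some time, as in the model of Muha and Trifunovi\'c. It always changes sign later, and its total impulse is zero.
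\end{abstract}
\textbf{Keywords and phrases:} contact mechanics, fluid-structure interaction, viscoelastic string, lubrication, singular limit
\\${}$\\
\textbf{AMS Mathematical Subject classification (2020):} 74F10, 74M15 (Primary), 35Q30, 76D08, 35R35 (Secondary)

\section{Introduction}
\subsection{Problem description}
A viscoelastic string of length $l$, held at height $h>0$ at both ends and vibrating above a flat wall, is described by
\begin{equation}\label{string}
\partial_{tt}\eta-\partial_{txx}\eta-\partial_{xx}\eta=F_{con},\qquad \eta\ge0,\qquad \eta(t,0)=\eta(t,l)=h,
\end{equation}
with initial position $\eta_0$ and initial velocity $v_0$. A law for the contact force $F_{con}$ is needed to close the problem. Muha and Trifunovi\'c \cite{MT} proposed \eqref{string} as a model for the dynamics after contact in fluid-structure interaction (FSI). They postulated the Signorini condition
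\begin{equation}\label{signorini}
F_{con}\ge0,\qquad \supp F_{con}\subseteq\{\eta=0\},
\end{equation}
and required the velocity to vanish right after contact. They constructed global weak solutions, leaving open both uniqueness and the relation to an actual fluid. Here we include the fluid and derive the contact law from it.

The container is $\Omega=(0,l)\times(-1,1)\times(0,1)$, with points $(x,x')$, $x'=(x_2,x_3)$. The wall is $\{x_3=0\}$. The string is a tube of radius $\eps$ whose cross-sections move vertically, and the section at $x$ lies at distance $\eps\xi(t,x)$ from the wall. Thus the string occupies $S_{\xi(t)}$, where
\[
S_\xi:=\{(x,x')\in\Omega:\ x'/\eps\in B_{\xi(x)}\},\qquad B_d:=\{(y,z):\ y^2+(z-1-d)^2\le1\}.
\]
The rest of $\Omega$ is filled with a fluid of density $\rho>0$, viscosity $\mu>0$ and stress $\mathbb T=\mu(\nabla u+\nabla u^T)-p\,\mathbb I$. The coupled system is
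\begin{align}
&\rho(\partial_tu+u\cdot\nabla u)=\dv\mathbb T,\qquad \dv u=0\qquad\text{in }\Omega\setminus S_{\xi(t)},\label{NS}\\
&u=0\ \text{ on }\partial\Omega,\qquad u=\eps\,\partial_t\xi\,e_3\ \text{ on }S_{\xi(t)},\\
&\eps\,(m_s\partial_{tt}\xi-\nu_s\partial_{txx}\xi-\partial_{xx}\xi)=F_{fl},\qquad \xi(t,0)=\xi(t,l)=h.\label{FSIstring}
\end{align}
The vertical fluid force is given by $\int_0^lF_{fl}\varphi\,dx=\int_{\Omega\cap\partial S_\xi}\varphi\,e_3\cdot\mathbb Tn\,dS$, with $n$ pointing into the fluid. We take $m_s=1+\pi\rho\eps^2$ and $\nu_s=1+\pi\mu\eps^2$. In other words, the mass and the viscosity of the string in excess of those of the displaced fluid are normalized to one. No contact force appears in this system.

We show that, for a slender string in a light fluid of small viscosity, $\xi$ converges to the solution of \eqref{string} with the law
\begin{equation}\label{gluey}
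F_{con}=\partial_t\lambda,\qquad \lambda|_{t=0}=0,\qquad \lambda\ge0,\qquad \supp\lambda\subseteq\{\eta=0\}.
\end{equation}
So the sign condition falls on the accumulated impulse $\lambda$. A point of the string leaves the wall only after it has returned all the impulse it received. Following Maury \cite{Maury}, we call such a law \emph{gluey}.

The formal reason for \eqref{gluey} is as follows. The lubrication force on one cross-section is, to leading order, $\eps\,\partial_t\Lambda$ with
\begin{equation}\label{Lambda}
\Lambda:=\frac{\kappa\mu}{\sqrt\xi},\qquad\kappa:=6\sqrt2\,\pi
\end{equation}
(see \cite{JO}), and $\Lambda\ge0$ while $\Lambda\xi\to0$. However, the cross-sections interact through the flow along the string. The resulting errors blow up as the gap closes, and for weak solutions they are controlled only in $L^1$ and $H^{-1}$. They are small only if the gap has a pointwise lower bound, and an integral bound on $\Lambda$ does not give one. The central step of the proof is a barrier argument that tolerates these errors and gives the sharp bound $\xi\gtrsim\mu^2$. It uses no information on the shape of the limiting contact set.

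\subsection{Literature review}
The obstacle problem for the undamped string goes back to Amerio and Prouse \cite{AP} and Schatzman \cite{Sch}; see also \cite{FF}. Weak solutions with a unilateral constraint were constructed for the strongly damped wave equation in \cite{BRSS} and for nonlinear viscoelastic solids in \cite{CGK}. The inelastic solutions of \cite{MT} are obtained by penalizing the downward velocity below the obstacle. In all of these works the contact law is an assumption.

In a viscous incompressible fluid with no-slip conditions, lubrication can prevent collisions. Hillairet \cite{Hil} proved this for a rigid disc, and the role of the regularity of the body is analyzed in \cite{GVH}. For a beam above a two-dimensional fluid, absence of contact was proved by Grandmont and Hillairet \cite{GH} with structural damping, and recently by Liu \cite{Liu} without it. The three-dimensional results for plates surveyed in \cite{Liu} assume either additional regularity or a bound on the energy in terms of the mean height. Weak solutions that allow contact are constructed in \cite{CGH}, and contact with Navier slip is proved in \cite{TW}. These results concern fixed viscosity, and they do not identify an effective contact law.

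The closest earlier work is that of Maury \cite{Maury}. He started from an ordinary differential equation for one rigid particle with a prescribed lubrication force, and obtained the gluey law as the viscosity vanishes. The idea that the time integral of this force survives in the limit as an adhesion potential is his. Systems of particles are considered in \cite{Lef,LM}. Gravina, Schwarzacher, Sou\v cek and T\r uma \cite{GSST} studied rebound in the vanishing viscosity limit, analytically for reduced models and numerically for elastic bodies. Rigorous slender body limits away from walls can be found in \cite{MOS,HPS}. We know of no earlier derivation of an obstacle problem for a string from the Navier--Stokes equations.

Several of our tools are classical. The cubic stream function in Section \ref{sec:section} is the lubrication test function of \cite{Hil,GVH}. The primitive $\int_0^t\eta$ of the limit solves an evolution inequality with a constraint on the velocity, of the type treated in \cite{Brezis}, so well-posedness of the limit problem follows from a standard monotonicity argument. The construction of weak solutions of the coupled system adapts the penalization and compactness methods developed for rigid bodies in \cite{SST,Fei,BCM}.

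\subsection{Notation and preliminaries}
We write $\|\cdot\|$ for the norm of $L^2(0,l)$. The space $H^1_0(0,l)$ is normed by $\|\partial_x\cdot\|$, its dual norm is $\|\cdot\|_{-1}$, and $\langle\cdot,\cdot\rangle$ is the duality pairing. We omit the interval $(0,l)$ from the names of function spaces. We set $f^\pm=\max\{\pm f,0\}$, $\R^2_+=\{(y,z):z>0\}$ and $V=\{u\in H^1_0(\Omega)^3:\dv u=0\}$.

For $T\in(0,\infty]$, the energy class $\cE_T$ consists of all $\eta$ with
\[
\eta-h\in L^\infty(0,T;H_0^1),\qquad\partial_t\eta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0).
\]
Its elements are continuous in time with values in $H^1$. Its bounded subsets are equicontinuous on $[0,T)\times[0,l]$. Throughout, $\eta_0\in h+H^1_0$ is strictly positive and $v_0\in L^2$. We put
\[
\cL\eta:=\partial_t\eta-\partial_{xx}\eta-\int_0^t\partial_{xx}\eta\,ds,\qquad g:=v_0-\partial_{xx}\eta_0 .
\]
After integration in time, the equation in \eqref{string} and the initial condition for the velocity become $\cL\eta=g+\int_0^tF_{con}$.

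We use Hardy's inequality $\|w/z\|_{L^2(\R^2_+)}\le2\|\partial_zw\|_{L^2(\R^2_+)}$ for $w\in H^1_0(\R^2_+)$. We also use the following bounds for the Dirichlet heat semigroup on $(0,l)$, which follow from its sine expansion:
\begin{equation}\label{heat}
\|e^{t\partial_{xx}}(f_0+f_1+\partial_xf_2)\|_{L^\infty}\le C\big(t^{-1/4}\|f_0\|+t^{-1/2}\|f_1\|_{L^1}+t^{-3/4}\|f_2\|\big).
\end{equation}

\section{Weak formulation and main results}
We begin with the limit problem.

\begin{mydef}
A function $\eta\in\cE_T$ with $\eta\ge0$ and $\eta(0)=\eta_0$ is a gluey solution on $(0,T)$ if, for a.e. $t$, the distribution $\lambda(t):=\cL\eta(t)-g\in H^{-1}$ is non-negative and supported in $\{\eta(t,\cdot)=0\}$.
\end{mydef}

\begin{thm}[Well-posedness of the limit problem]\label{main1}
There is a gluey solution $\eta$ on $(0,\infty)$, and it is the only one on any interval $(0,T)$. Two gluey solutions with different data satisfy
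\begin{equation}\label{stab}
\|(\eta-\tilde\eta)(t)\|^2+\int_0^t\|\partial_x(\eta-\tilde\eta)\|^2ds\le\|\eta_0-\tilde\eta_0\|^2+t\,\|g-\tilde g\|_{-1}^2 .
\end{equation}
There is $T_0<\infty$ such that $\eta\ge3h/4$, and hence $\lambda=0$, for $t\ge T_0$. If $\eta_0\in H^2$, then $\partial_{xx}\eta,\lambda\in L^\infty_{loc}([0,\infty);L^2)$ and $F_{con}:=\partial_t\lambda$ is a finite signed measure.
\end{thm}

For the coupled system, an initial velocity $u_0\in L^2(\Omega)^3$ is called \emph{admissible} if it is divergence free, has zero normal trace, equals $\eps v_0e_3$ on $S_{\eta_0}$, and satisfies $\rho\|u_0\|_{L^2(\Omega)}^2\le\eps^2$. The last condition says that the energy of the fluid is at most of the order of that of the string. We set
\[
E_0:=\tfrac12\big(\|v_0\|^2+\|\partial_x\eta_0\|^2+1\big).
\]

\begin{mydef}\label{def:FSI}
A pair $(u,\xi)$ is a weak solution of \eqref{NS}--\eqref{FSIstring} on $(0,T)$ if the following hold.
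\begin{enumerate}
\item $\xi\in\cE_T$, $\xi(0)=\eta_0$, and $\xi>0$ on $[0,T)\times[0,l]$.
\item $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V)$, and $u=\eps\partial_t\xi\,e_3$ a.e. on $\mathcal S:=\bigcup_{0\le t<T}\{t\}\times S_{\xi(t)}$.
\item The momentum equation
\begin{multline}\label{mom}
\int_0^T\!\!\int_\Omega\big(\rho u\cdot\partial_t\Phi+\rho u\otimes u:\nabla\Phi-\mu\nabla u:\nabla\Phi\big)
+\eps^2\int_0^T\!\!\int_0^l\big(\partial_t\xi\,\partial_t\varphi-(\partial_{tx}\xi+\partial_x\xi)\partial_x\varphi\big)\\
=-\rho\int_\Omega u_0\cdot\Phi(0)-\eps^2\int_0^lv_0\varphi(0)
\end{multline}
holds for all $\varphi\in C_c^\infty([0,T)\times(0,l))$ and all divergence-free $\Phi\in C_c^\infty([0,T)\times\Omega)^3$ with $\Phi=\eps\varphi e_3$ in a neighborhood of $\mathcal S$.
\item The energy $E=\frac12\|\partial_t\xi\|^2+\frac12\|\partial_x\xi\|^2+\frac\rho{2\eps^2}\|u\|^2_{L^2(\Omega)}$ satisfies, for a.e. $t$,
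\begin{equation}\label{energy}
E(t)+\int_0^t\Big(\|\partial_{tx}\xi\|^2+\frac{\mu}{\eps^2}\|\nabla u\|^2_{L^2(\Omega)}\Big)ds\le E(0),
\end{equation}
where $E(0)$ is the energy of the data.
\end{enumerate}
\end{mydef}

The main result of the paper is the following.

\begin{thm}[Derivation of the contact law]\label{main2}
Let $\eta_0\in W^{2,\infty}$ and $v_0\in L^\infty$, and let $\eta,\lambda,T_0$ be given by Theorem \ref{main1}. There are $c\in(0,1)$ and $C>0$, depending only on $l,h,\eta_0,v_0$, such that the following holds whenever
\begin{equation}\label{regime}
\mu\le c,\qquad\eps\le c\mu^2,\qquad\rho\eps^2\le c\mu^3
\end{equation}
and $u_0$ is admissible.
\begin{enumerate}
\item Every weak solution, on any interval $(0,T)$, satisfies for all $t<T$
\begin{equation}\label{mainest}
\min_{[0,l]}\xi(t,\cdot)\ge\frac{\mu^2}{C},\qquad
\|(\xi-\eta)(t)\|^2+\int_t^{\min\{t+1,T\}}\|\partial_x(\xi-\eta)\|^2ds\le C\mu .
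\end{equation}
Moreover, $\xi\ge h/2$ for $T_0+1\le t<T$.
\item There is a weak solution on $(0,\infty)$.
\item Along any sequence of parameters satisfying \eqref{regime} with $\mu\to0$, and for any choice of admissible velocities and global weak solutions,
\[
\partial_t\xi\to\partial_t\eta\quad\text{and}\quad\frac{6\sqrt2\,\pi\mu}{\sqrt\xi}\to\lambda\qquad\text{strongly in }L^2((0,T)\times(0,l))\text{ for every }T<\infty.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The last condition in \eqref{regime} follows from the others if $\rho\le1$. The choice $\rho=\mu$ is equivalent to a fixed fluid of unit density and viscosity, containing a thin string whose mass, tension and viscosity are of order $1/\mu$. The exponents in \eqref{regime} are those needed by the proof, and we do not claim that they are optimal. The theorem does not cover a string of fixed radius. Nor does it cover a two-dimensional channel, where fluid can be trapped under the string.
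\end{rem}

Our last result compares the limit with the model of \cite{MT}. We call $\tilde\eta\in\cE_T$ a \emph{Signorini solution} if $\tilde\eta\ge0$, $\tilde\eta(0)=\eta_0$ and $\cL\tilde\eta(t)=g+\tilde F([0,t]\times\cdot)$ for a.e. $t$, for some non-negative Radon measure $\tilde F$ supported in $\{\tilde\eta=0\}$. The weak solutions of \cite{MT} are Signorini solutions. We denote by $\eta_f$ the free motion, that is, the solution of the linear equation with the same data and no obstacle.

\begin{thm}[Characterization of the velocity and the contact force]\label{main3}
Let $\eta_0\in H^2$, let $\eta$ be the gluey solution, and let $Z(t):=\{\eta(t,\cdot)=0\}$.
\begin{enumerate}
\item We have $\supp F_{con}\subseteq\partial\{\eta=0\}$. Impacts are inelastic: for every $t>0$ and $\varphi\in L^2$,
\begin{equation}\label{inelastic}
\lim_{\delta\to0^+}\frac1\delta\int_t^{t+\delta}\!\!\int_{Z(t)}\partial_t\eta\,\varphi\,dx\,ds=0 .
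\end{equation}
\item Suppose that $\eta_f$ first vanishes at time $t_1$, with $\partial_t\eta_f<0$ at all zeros of $\eta_f(t_1,\cdot)$. Then there is $t_2>t_1$ such that $Z(t)$ is non-decreasing on $[0,t_2]$, and $\eta$ is a Signorini solution on $(0,t_2)$ with a non-zero force.
\item Every Signorini solution coincides with $\eta$ as long as its own contact set is non-decreasing in time.
\item $F_{con}((0,\infty)\times A)=0$ for every Borel set $A\subseteq(0,l)$. If $\eta_f$ takes a negative value, then $F_{con}$ changes sign, so $\eta$ is not a Signorini solution on $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
In the regime \eqref{regime}, every solution of the model of \cite{MT} therefore describes the string in the fluid correctly until its first detachment. None of them does so for all times if $\eta_f$ crosses the wall. In that case $\lambda\not\equiv0$, and Theorem \ref{main2} shows that $\min\xi$ is exactly of order $\mu^2$ as $\mu\to0$. The string then rebounds, without contact, to a height independent of $\mu$.
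\end{rem}

\section{Proof of Theorem \ref{main1}}
\subsection{Stability}
For a gluey solution and a.e. $t$, $\lambda(t)$ is a non-negative measure with compact support in $(0,l)$, on which $\eta(t)$ vanishes. Therefore
\begin{equation}\label{VI}
\langle\lambda(t),w-\eta(t)\rangle=\int w\,d\lambda(t)\ge0\qquad\text{for all non-negative }w\in h+H^1_0 .
\end{equation}
The difference $\zeta$ of two elements of $\cE_T$ satisfies
\begin{equation}\label{coercive}
\langle\cL\zeta,\zeta\rangle=\frac12\frac d{dt}\Big(\|\zeta\|^2+\Big\|\int_0^t\partial_x\zeta\,ds\Big\|^2\Big)+\|\partial_x\zeta\|^2 .
\end{equation}
For $\zeta=\eta-\tilde\eta$, \eqref{VI} gives $\langle\lambda-\tilde\lambda,\zeta\rangle\le0$. Hence $\langle\cL\zeta,\zeta\rangle\le\frac12\|g-\tilde g\|_{-1}^2+\frac12\|\partial_x\zeta\|^2$. This proves \eqref{stab} and uniqueness.

\subsection{Approximate problem and uniform estimates}
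Fix a smooth non-increasing function $\beta$ with bounded derivative, such that $\beta>0$ on $(-\infty,0)$ and $\beta=0$ on $[0,\infty)$. Let $a_\delta:=-\beta'/\delta\ge0$. The Galerkin method gives a solution $\eta^\delta\in\cE_\infty$, with data $(\eta_0,v_0)$, of
\begin{equation}\label{pen}
\partial_{tt}\eta^\delta-\partial_{txx}\eta^\delta-\partial_{xx}\eta^\delta+a_\delta(\eta^\delta)\partial_t\eta^\delta=0 .
\end{equation}
Indeed, the last term is dissipative, and it passes to the limit because the Galerkin displacements converge locally uniformly. Unlike the penalization in \cite{MT}, this one also resists upward motion. Integration in time gives
\begin{equation}\label{penint}
\cL\eta^\delta=g+\lambda^\delta,\qquad\lambda^\delta:=\beta(\eta^\delta)/\delta .
\end{equation}

Since $\partial_{tt}\eta^\delta\in L^2_{loc}([0,\infty);H^{-1})$, we may test \eqref{pen} with $\partial_t\eta^\delta$. It follows that $E_\delta=\frac12\|\partial_t\eta^\delta\|^2+\frac12\|\partial_x\eta^\delta\|^2$ is non-increasing and that $\int_0^\infty\|\partial_{tx}\eta^\delta\|^2dt\le E_0$. Testing with $\eta^\delta-h$ gives
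\[
\frac d{dt}\int_0^l\Big(\partial_t\eta^\delta(\eta^\delta-h)+\frac12|\partial_x\eta^\delta|^2+\int_h^{\eta^\delta}a_\delta(s)(s-h)\,ds\Big)dx+\|\partial_x\eta^\delta\|^2=\|\partial_t\eta^\delta\|^2 .
\]
The inner integral is non-negative and vanishes at $t=0$. Thus $\int_0^\infty E_\delta\,dt\le C$ uniformly in $\delta$, and so $E_\delta(t)\le C/t$. In particular, $\eta^\delta\ge3h/4$ for $t\ge T_0$, with $T_0$ independent of $\delta$.

Now let $\eta_0\in H^2$. Then \eqref{penint} is a Volterra equation for $\partial_{xx}\eta^\delta$ with data in $L^\infty(0,\infty;L^2)$, so $\partial_{xx}\eta^\delta$ is locally bounded with values in $L^2$. Multiply \eqref{penint} by $-\partial_{xx}\eta^\delta$. Since $\int_0^l\lambda^\delta\partial_{xx}\eta^\delta=\int_0^la_\delta(\eta^\delta)|\partial_x\eta^\delta|^2\ge0$, we obtain
\[
\|\partial_{xx}\eta^\delta(t)\|\le\|\partial_t\eta^\delta(t)\|+\|g\|+\int_0^t\|\partial_{xx}\eta^\delta\|\,ds .
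\]
By Gronwall's lemma, $\partial_{xx}\eta^\delta$ and $\lambda^\delta$ are bounded in $L^\infty(0,T;L^2)$ for every finite $T$. Finally, we test \eqref{pen} with monotone Lipschitz approximations of $\operatorname{sgn}\partial_t\eta^\delta$ and get
\begin{equation}\label{BV}
\int_0^\infty\!\!\int_0^l|\partial_t\lambda^\delta|=\int_0^{T_0}\!\!\int_0^la_\delta(\eta^\delta)|\partial_t\eta^\delta|\le\|v_0\|_{L^1}+\int_0^{T_0}\|\partial_{xx}\eta^\delta\|_{L^1}dt\le C .
\end{equation}

\subsection{Passing to the limit $\delta\to0$}
Along a subsequence, $\eta^\delta\to\eta\in\cE_\infty$ locally uniformly and weakly in the energy spaces. By \eqref{penint}, $\lambda^\delta\to\lambda:=\cL\eta-g$ in distributions. Hence $\beta(\eta)=\lim\delta\lambda^\delta=0$, that is, $\eta\ge0$. Also $\lambda\ge0$. On any compact subset of $\{\eta>0\}$ we have $\lambda^\delta=0$ for small $\delta$. Covering this open set by countably many rectangles, we see that $\lambda(t)$ is supported in $\{\eta(t,\cdot)=0\}$ for a.e. $t$. So $\eta$ is a gluey solution, and the remaining claims follow from the uniform estimates above.\qed

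\section{Proof of Theorem \ref{main2}}
Put $T_1:=T_0+1$ and $\varrho:=\rho\eps^2$. Since $E(0)\le E_0$, the energy inequality gives $\xi\le\bar d-1$, where $\bar d:=h+\sqrt{2lE_0}+1$. In this section $C$ depends only on $l,h,\eta_0,v_0$. In particular, it does not change when the constant $c$ in \eqref{regime} is decreased.

\subsection{The flow around one cross-section}\label{sec:section}
Fix a smooth even function $\gamma$, non-decreasing on $[0,\infty)$, such that $\gamma(y)\le1-\sqrt{1-y^2}$ for $|y|\le1$, with equality for $|y|\le\frac12$. Fix $\theta\in C_c^\infty(\R^2)$ equal to one on $[-2,2]\times[0,\bar d+3]$. Let $\chi(s)=3s^2-2s^3$ on $[0,1]$ and $\chi(s)=1$ for $s\ge1$. For $0<d\le\bar d$, define on $\R^2_+$
\[
H(y):=d+\gamma(y),\qquad\psi:=y\,\theta(y,z)\,\chi(z/H(y)),\qquad W_d:=(-\partial_z\psi,\partial_y\psi).
\]
The field $W_d$ is Lipschitz and divergence free. It vanishes on $\{z=0\}$ and equals $(0,1)$ on $B_d$. We take $c$ so small that $\eps\supp\theta\subset(-1,1)^2$.

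The gap is $\cG_d:=\{|y|<\frac12,\ 0<z<H(y)\}$. Outside $\cG_d$, the fields $W_d$, $\nabla W_d$ and $\partial_dW_d$ are bounded uniformly in $d$. Indeed, at such points either $\psi=y\theta$ or $H\ge\gamma(\frac12)$. In $\cG_d$ we have $\psi=y(3z^2H^{-2}-2z^3H^{-3})$ and $|y|+|\gamma'(y)|\le C\sqrt H$, so
\begin{equation}\label{scaling}
|\partial_y^i\partial_z^j\partial_d^m\psi|\le CH^{\frac{1-i}2-j-m}\qquad\text{in }\cG_d,\quad i+j+m\le3 .
\end{equation}
Since $\int_{-1/2}^{1/2}H^{-j}dy\le Cd^{1/2-j}$ for $j\ge1$, it follows that, with norms taken over $\R^2_+$,
\begin{equation}\label{Wbounds}
\begin{gathered}
\|W_d\|_{L^2}+\|\partial_{yy}\psi\|_{L^2}+\|z\,\partial_dW_d\|_{L^2}+\|zW_d\|_{L^\infty}+\|z^2\nabla W_d\|_{L^\infty}\le C,\\
\|\partial_dW_d\|_{L^2}\le Cd^{-3/4},\qquad\|z\,\partial_dW_d\|_{L^\infty}\le Cd^{-1/2}.
\end{gathered}
\end{equation}
In particular, $u_0=\eps v_0(x)\,(0,W_{\eta_0(x)}(x'/\eps))$ is an example of an admissible velocity for small $c$.

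The drag potential and the approximate pressure in $\cG_d$ are defined by
\[
\Psi(d):=6\int_{-1/2}^{1/2}\frac{y^2}{H^2}\,dy,\qquad p_d(y):=12\int_{|y|}^{1/2}\frac{s}{H(s)^3}\,ds,\qquad q_d:=\partial_{yz}\psi-p_d .
\]

\begin{lem}\label{lem:drag}
For $0<d\le\bar d$ we have
\begin{equation}\label{qbounds}
|\Psi(d)-\kappa d^{-1/2}|\le C,\qquad\|zq_d\|_{L^2(\cG_d)}\le Cd^{-1/4},\qquad\|z\,\partial_dq_d\|_{L^2(\cG_d)}\le Cd^{-5/4}.
\end{equation}
Let $w\in H^1_0(\R^2_+)^2$, not necessarily divergence free, be equal to a constant $(0,v)$ on $B_d$. Then
\begin{equation}\label{drag}
\Big|\int_{\R^2_+}\nabla w:\nabla W_d+\Psi'(d)\,v-\int_{\cG_d}q_d\dv w\Big|\le C\|\nabla w\|_{L^2(\R^2_+)} .
\end{equation}
\end{lem}

\begin{proof}
We have $6\int_\R y^2(d+y^2/2)^{-2}dy=\kappa d^{-1/2}$, and the part of this integral over $|y|>\frac12$ is bounded. For $|y|\le\frac12$ we have $0\le\gamma-y^2/2\le Cy^4$, so replacing $y^2/2$ by $\gamma$ changes the integrand by at most a constant. This is the first bound. Since $s\le\gamma'(s)$ on $[0,\frac12]$, we have $p_d\le6H^{-2}$ and $|\partial_dp_d|\le12H^{-3}$. With \eqref{scaling} this gives $|q_d|\le CH^{-2}$ and $|\partial_dq_d|\le CH^{-3}$, and the other two bounds follow.

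To prove \eqref{drag}, we substitute $\partial_zw_2=\dv w-\partial_yw_1$ and find
\[
\nabla w:\nabla W_d=-\partial_zw_1\,\partial_{zz}\psi+\partial_{yz}\psi\,\dv w+\partial_yw_2\,\partial_{yy}\psi-2\,\partial_yw_1\,\partial_{yz}\psi .
\]
Since $w_1\in H^1_0(\R^2_+)$ and $\partial_y\psi\in H^1(\R^2_+)$, we have $\int\partial_yw_1\,\partial_{yz}\psi=\int\partial_zw_1\,\partial_{yy}\psi$. By \eqref{Wbounds}, the last two terms therefore contribute $O(\|\nabla w\|_{L^2})$. So do the first two terms outside $\cG_d$.

It remains to compute the integral of the first term over $\cG_d$. The function $w_1$ vanishes at $z=0$ and $z=H$. Hence the flux $J(y)=\int_0^Hw_1\,dz$ satisfies $J'=\int_0^H\dv w\,dz-v$. Moreover, $\partial_{zzz}\psi=-12yH^{-3}=p_d'$ and $p_d(\pm\frac12)=0$. Integrating by parts in $z$ and then in $y$, we get
\[
-\int_{\cG_d}\partial_zw_1\,\partial_{zz}\psi=\int_{-1/2}^{1/2}p_d'J\,dy=v\int_{-1/2}^{1/2}p_d\,dy-\int_{\cG_d}p_d\dv w .
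\]
Finally, $\int p_d\,dy=-\int y\,p_d'\,dy=-\Psi'(d)$.
\end{proof}

\subsection{The reduced equation}
From now on $(u,\xi)$ is an arbitrary weak solution on $(0,T)$, and $\Lambda$ is given by \eqref{Lambda}.

\begin{lem}\label{lem:reduced}
For a.e. $t\in(0,T)$,
\begin{equation}\label{reduced}
\cL\xi=g+\Lambda+M+\int_0^tr\,ds\quad\text{in }H^{-1},\qquad r=r_0+r_1+\partial_xr_2,
\end{equation}
where $\|M\|_{L^\infty(0,T;L^2)}\le C\mu$. On any time interval $I$ of length at most $T_1$ on which $\xi\ge k>0$,
\begin{equation}\label{rbounds}
\begin{aligned}
\|r_0\|_{L^1(I;L^2)}&\le C\sqrt\mu,\\
\|r_1\|_{L^1(I;L^1)}&\le C\eps\sqrt\mu\,\|\xi^{-5/4}\partial_x\xi\|_{L^2(I;L^2)}+C\varrho\mu^{-1}k^{-1/2},\\
\|r_2\|_{L^1(I;L^2)}&\le C\eps\sqrt\mu\,k^{-1/4}+C\varrho\mu^{-1}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the test function.} Let $\varphi\in C_c^\infty([0,T')\times(0,l))$ with $T'<T$. We claim that \eqref{mom} holds for
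\[
\Phi=\eps\varphi(t,x)\,\big(0,W_{\xi(t,x)}(x'/\eps)\big).
\]
Choose smooth functions $\chi_\sigma$, equal to $0$ on $[0,\sigma]$ and to $1$ on $[1-\sigma,\infty)$, which are bounded in $W^{2,\infty}$ and converge to $\chi$ in $H^2(0,1)$ as $\sigma\to0$. Let $W^\sigma_d$ be the field built from $\chi_\sigma$. It is smooth, vanishes near the wall, and equals $(0,1)$ near $B_d$. Choose smooth $\xi^j\to\xi$ in $H^1(0,T';H^1)$. For large $j$, replacing $W_\xi$ by $W^\sigma_{\xi^j}$ gives a test pair allowed by Definition \ref{def:FSI}.

Let $j\to\infty$ and then $\sigma\to0$. Since $\xi$ has a positive minimum on $[0,T']\times[0,l]$, these fields converge to $\Phi$ in $H^1((0,T')\times\Omega)$ and remain bounded in $L^\infty(0,T';H^1(\Omega))$. This suffices to pass to the limit in \eqref{mom}, because $u\otimes u\in L^{4/3}(0,T';L^2(\Omega))$.

\emph{Step 2: rescaling.} Extend $u$ by zero and write $u(t,x,x')=\eps U(t,x,x'/\eps)$, with $U=(U_1,U')$. In the rest of this proof, $\nabla$, $\dv$ and unmarked integrals refer to $(y,z)\in\R^2_+$. Then
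\[
\dv U'=-\eps\partial_xU_1,\qquad\text{and}\qquad U_1=0,\quad U'=(0,\partial_t\xi)\quad\text{on }B_\xi .
\]
Define $n_0(t,x)$ and $n_1(t,x)$ by $n_0^2=\int|U|^2$ and $n_1^2=\int(|\nabla U|^2+\eps^2|\partial_xU|^2)$. By \eqref{energy}, and since $U=0$ at $x=0$,
\begin{equation}\label{nbounds}
\varrho\|n_0(t)\|^2\le2E_0,\qquad\mu\int_0^T\|n_1\|^2dt\le E_0,\qquad\eps\|n_0(t)\|_{L^\infty}\le\sqrt l\,\|n_1(t)\| .
\end{equation}

We insert $\Phi$ in \eqref{mom} and divide by $\eps^2$. By \eqref{drag}, the main viscous term is $\varphi$ times
\[
-\mu\int\nabla U':\nabla W_\xi=\mu\,\partial_t\Psi(\xi)+\mu\eps\int_{\cG_\xi}q_\xi\,\partial_xU_1+r_0,\qquad|r_0|\le C\mu n_1 .
\]
We integrate the middle term by parts in $x$. No boundary term appears. Indeed, $U_1$ vanishes in a layer of fixed thickness above the gap and $\xi$ is continuous. So the restriction of $U_1$ to the gap, extended upwards by zero, is an $H^1$ function on $(0,l)\times(-\frac12,\frac12)\times(0,\infty)$. The function $q_d$ extends smoothly above the gap as a polynomial in $z$.

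The result is the weak form of
\begin{equation}\label{diffform}
\partial_t(\partial_t\xi+m)-\partial_{txx}\xi-\partial_{xx}\xi=\mu\,\partial_t\Psi(\xi)+r_0+r_1+\partial_xr_2,\qquad(\partial_t\xi+m)|_{t=0}=v_0+m_0 .
\end{equation}
Here $m=\varrho\int U'\cdot W_\xi$, the function $m_0$ is the same expression for the initial data, and
\begin{align*}
r_1={}&-\mu\eps\,\partial_x\xi\Big(\int_{\cG_\xi}U_1\,\partial_dq_\xi+\eps\int\partial_xU'\cdot\partial_dW_\xi\Big)
+\varrho\int U'\cdot\Big((\partial_t\xi+\eps U_1\partial_x\xi)\,\partial_dW_\xi+(U'\cdot\nabla)W_\xi\Big),\\
r_2={}&\mu\eps\Big(\int_{\cG_\xi}U_1q_\xi+\eps\int\partial_xU'\cdot W_\xi\Big)-\varrho\eps\int U_1\,U'\cdot W_\xi .
\end{align*}

\emph{Step 3: estimates.} Hardy's inequality, \eqref{Wbounds} and \eqref{qbounds} give
\begin{align*}
|r_1|&\le C\mu\eps\,\xi^{-5/4}|\partial_x\xi|\,n_1+C\varrho\big(|\partial_t\xi|\,n_1+\eps\,\xi^{-1/2}|\partial_x\xi|\,n_0n_1+n_1^2\big),\\
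|r_2|&\le C\mu\eps\,\xi^{-1/4}n_1+C\varrho\eps\,n_0n_1 .
\end{align*}
Now \eqref{rbounds} follows from \eqref{nbounds}, \eqref{energy} and the Cauchy--Schwarz inequality. Integrating \eqref{diffform} in time gives \eqref{reduced} with
\[
M=m_0-m+\mu\big(\Psi(\xi)-\kappa\xi^{-1/2}\big)-\mu\Psi(\eta_0).
\]
By \eqref{Wbounds}, \eqref{qbounds} and \eqref{nbounds}, $\|M(t)\|\le C(\sqrt\varrho+\mu)\le C\mu$.
\end{proof}

We next remove the second derivative from the memory term. Let $Kw(t):=\int_0^te^{s-t}w(s)\,ds$ and $P:=g+\int_0^t(\partial_{xx}\xi+r)\,ds$. Then \eqref{reduced} reads $\partial_t\xi-\partial_{xx}\xi=\Lambda+M+P$. Hence
\[
(\partial_t+1)(P-\xi)=r-\xi-\Lambda-M .
\]
Solving this equation for $P$, we obtain
\begin{equation}\label{memory}
\partial_t\xi-\partial_{xx}\xi=\Lambda-K\Lambda+f[\xi]+R_0+R_1+\partial_xR_2,
\end{equation}
where
\[
f[\xi]:=\xi-K\xi+e^{-t}(g-\eta_0),\qquad R_0:=M-KM+Kr_0,\qquad R_1:=Kr_1,\qquad R_2:=Kr_2 .
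\]
Since $g\in L^\infty$, we have $|f[\xi]|\le C$. The same computation for the limit gives
\begin{equation}\label{memorylimit}
\partial_t\eta-\partial_{xx}\eta=\lambda-K\lambda+f[\eta].
\end{equation}
Set $\vartheta:=e^{-T_1}/4$. For $\tau\le T_1$, the norm of $K$ on $L^p(0,\tau)$, $1\le p\le\infty$, is at most $1-4\vartheta$. In particular,
\begin{equation}\label{Qform}
\cQ_\tau(w):=\int_0^\tau\!\!\int_0^lw\,(w-Kw)\ge4\vartheta\int_0^\tau\|w\|^2dt .
\end{equation}

\subsection{The lower bound for the gap}
\begin{lem}\label{lem:gap}
There is $N\ge1$, depending only on $l,h,\eta_0,v_0$, such that the following holds for small $c$. If $\tau\le T_1$ and $\tau<T$, then $\Lambda\le N$ on $[0,\tau]\times[0,l]$, and
\begin{equation}\label{gapconseq}
\|r\|_{L^1(0,\tau;H^{-1})}\le C\sqrt\mu,\qquad\cQ_\tau(\Lambda)+\int_0^\tau\!\!\int_0^lf[\xi]\,\Lambda\le C\sqrt\mu .
\end{equation}
\end{lem}

\begin{proof}
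Let $N\ge1$ and $k:=(\kappa\mu/N)^2$, so that $\Lambda\le N$ is equivalent to $\xi\ge k$. We will choose $N$ first and $c$ afterwards. Constants $C_N$ may depend on $N$ but not on $c$. For small $c$ we have $\eta_0\ge2k$. Assume that $\xi\ge k$ on $[0,\tau]\times[0,l]$. We prove \eqref{gapconseq} and the improved bound $\xi\ge(1+\vartheta)k$ on this set. The lemma then follows from the continuity of $\xi$.

\emph{Step 1: a weighted bound for the slope.} Let
\[
A:=\mu\int_0^\tau\!\!\int_0^l\xi^{-3/2}|\partial_x\xi|^2 .
\]
With all norms taken over $(0,\tau)$, we have
\[
\sqrt\mu\,\|\xi^{-5/4}\partial_x\xi\|_{L^2L^2}\le k^{-1/2}\sqrt A,\qquad\|\partial_x\Lambda\|_{L^2L^2}\le C\sqrt\mu\,k^{-3/4}\sqrt A\le C_N\mu^{-1}\sqrt A .
\]
Therefore \eqref{rbounds} and \eqref{regime} give
\begin{equation}\label{Rbounds}
\begin{gathered}
\|R_0\|_{L^\infty L^2}\le C\sqrt\mu,\qquad\|R_1\|_{L^\infty L^1}\le\|r_1\|_{L^1L^1}\le C_Nc\,\mu(1+\sqrt A),\\
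\|R_2\|_{L^\infty L^2}\le\|r_2\|_{L^1L^2}\le C_Nc\,\mu^2 .
\end{gathered}
\end{equation}
The constant in the first bound does not depend on $N$.

Test \eqref{memory} with $\Lambda-\kappa\mu h^{-1/2}\in L^\infty(0,\tau;H^1_0)$. The time derivative contributes $O(\mu)$, because $\Lambda\,\partial_t\xi=2\kappa\mu\,\partial_t\sqrt\xi$. The diffusion contributes $-\kappa A/2$. Using \eqref{Rbounds}, we obtain
\begin{equation}\label{Aest}
\frac\kappa2A+\cQ_\tau(\Lambda)+\int_0^\tau\!\!\int_0^lf[\xi]\,\Lambda\le C_N\big(\sqrt\mu+\mu\sqrt A\big).
\end{equation}
Since $\cQ_\tau\ge0$ and $|f[\xi]\Lambda|\le CN$, it follows that $A\le C_N$. Once $N$ is fixed, \eqref{rbounds}, \eqref{Rbounds} and \eqref{Aest} give \eqref{gapconseq}.

\emph{Step 2: a corrector for the errors.} Put $\alpha:=N/k$. Let $w$ solve
\[
\partial_tw-\partial_{xx}w+\alpha w=R_0+R_1+\partial_xR_2
\]
on $(0,\tau)$ with zero initial and boundary values. By Duhamel's formula, \eqref{heat}, \eqref{Rbounds} and $A\le C_N$,
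\[
\|w\|_{L^\infty}\le C\alpha^{-3/4}\sqrt\mu+C_Nc\,\big(\alpha^{-1/2}\mu+\alpha^{-1/4}\mu^2\big)\le\big(CN^{-1/4}+C_Nc\big)\,k .
\]
In the last step we used $\mu=N\sqrt k/\kappa$. Fix $N$ so large that $CN^{-1/4}\le\vartheta/2$ and $|f[\xi]|\le\vartheta N$. Then take $c$ so small that $C_Nc\le\vartheta/2$. This gives $|w|\le\vartheta k$ and $|\alpha w|\le\vartheta N$.

\emph{Step 3: the barrier.} The function $\hat\xi:=\xi-w$ satisfies
\[
\partial_t\hat\xi-\partial_{xx}\hat\xi=\Lambda-K\Lambda+f[\xi]+\alpha w\ge\Lambda-(1-4\vartheta)N-2\vartheta N=\Lambda-(1-2\vartheta)N .
\]
Where $\hat\xi<(1+2\vartheta)k$, we have $\xi\le(1+3\vartheta)k$, and so
\[
\Lambda\ge(1+3\vartheta)^{-1/2}N\ge(1-2\vartheta)N .
\]
Thus the right-hand side of the equation for $\hat\xi$ is non-negative on that set. The initial and boundary values of $\hat\xi$ are at least $2k$. Testing with $((1+2\vartheta)k-\hat\xi)^+$ therefore shows that $\hat\xi\ge(1+2\vartheta)k$. Hence $\xi\ge(1+\vartheta)k$.
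\end{proof}

\subsection{Statement 1}
The difference $\zeta:=\xi-\eta$ satisfies $\zeta(0)=0$ and
\begin{equation}\label{erroreq}
\cL\zeta=\Lambda-\lambda+M+\int_0^tr\,ds .
\end{equation}
By \eqref{VI} and $\eta\ge0$, we have $\langle\Lambda-\lambda,\zeta\rangle\le\int_0^l\Lambda\xi\,dx\le C\mu$. So \eqref{coercive} and \eqref{gapconseq} give
\begin{equation}\label{error1}
\|\zeta(\tau)\|^2+\int_0^\tau\|\partial_x\zeta\|^2dt\le C\mu\qquad\text{for }\tau\le T_1,\ \tau<T .
\end{equation}
Together with Lemma \ref{lem:gap}, this proves Statement 1 if $T\le T_1$.

Let $T>T_1$, and put $\Pi:=\int_0^t(\partial_{xx}\zeta+r)\,ds$. By \eqref{error1} and \eqref{gapconseq}, there is $t_*\in(T_0,T_1)$ with
\[
\|\partial_x\zeta(t_*)\|+\|\Pi(t_*)\|_{-1}\le C\sqrt\mu .
\]
In particular, $\xi(t_*)\ge h/2$ for small $c$. Suppose that $\xi\ge h/4$ on $[t_*,\tau]$. On this interval $\lambda=0$, so
\[
\partial_t\zeta-\partial_{xx}\zeta=\Pi+\Lambda+M,\qquad\partial_t\Pi=\partial_{xx}\zeta+r .
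\]
Here $\|\Lambda+M\|\le C\mu$. Moreover, \eqref{rbounds} with $k=h/4$ gives $\|r\|_{L^1(I;H^{-1})}\le C\sqrt\mu$ on every subinterval $I$ of length at most one.

Let $\omega_j=(j\pi/l)^2$, and let $\Gamma_j$ solve $\Gamma_j''+\omega_j\Gamma_j'+\omega_j\Gamma_j=0$ with $\Gamma_j(0)=0$ and $\Gamma_j'(0)=1$. The sine coefficients of $\zeta$ are
\[
\zeta_j(t)=\Gamma_j'(t-t_*)\zeta_j(t_*)+\Gamma_j(t-t_*)\Pi_j(t_*)+\int_{t_*}^t\big(\Gamma_j'(t-s)(\Lambda+M)_j(s)+\Gamma_j(t-s)r_j(s)\big)ds .
\]
All characteristic roots have negative real part. As $j\to\infty$ they are $-1+o(1)$ and $-\omega_j+O(1)$. Hence, for some $b>0$ and all $j$,
\[
\omega_j|\Gamma_j(t)|+|\Gamma_j'(t)|\le Ce^{-bt},\qquad\sqrt{\omega_j}\,|\Gamma_j'(t)|\le C(1+t^{-1/2})e^{-bt}.
\]
It follows that $\|\partial_x\zeta(t)\|\le C\sqrt\mu$ on $[t_*,\tau]$, with $C$ independent of $\tau$. For small $c$ this gives $\xi\ge3h/4-C\sqrt\mu\ge h/2$ there. By continuity, both bounds hold on all of $[t_*,T)$. Statement 1 follows.

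\subsection{Statement 2}
The parameters $\eps,\mu,\rho$ are now fixed. Let $\cH=L^2(\Omega)^3\times L^2$, with scalar product $\rho\int_\Omega w\cdot\Phi+\eps^2\int_0^lv\varphi$, and let $\cV=V\times H^1_0$. Consider a profile $\bar\xi\in H^1$ with $0<\bar\xi\le\bar d-1$ on $[0,l]$. We say that a time-independent pair $(\Phi,\varphi)\in C_c^\infty(\Omega)^3\times C_c^\infty(0,l)$ is \emph{adapted} to $\bar\xi$ if $\dv\Phi=0$ and $\Phi=\eps\varphi e_3$ near $S_{\bar\xi}$. Such a pair is also adapted to every profile that is uniformly close enough to $\bar\xi$.

\begin{lem}\label{lem:ehrling}
For every $\nu>0$ there are $n\in\mathbb N$ and pairs $X_1,\dots,X_n$ adapted to $\bar\xi$ such that
\[
\|(w,v)\|_\cH\le\nu\|(w,v)\|_\cV+n\sum_{j=1}^n\big|((w,v),X_j)_\cH\big|+n\|w-\eps ve_3\|_{L^2(S_{\tilde\xi})}
\]
for all $(w,v)\in\cV$ and all continuous $\tilde\xi$ with $\|\tilde\xi-\bar\xi\|_{L^\infty}\le1/n$.
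\end{lem}

\begin{proof}
Let $(X_j)$ be a sequence that is $\cH$-dense among the adapted pairs. Suppose that the inequality fails for every $n$. After normalization, Rellich's theorem gives a pair $(w,v)\in\cV$ of $\cH$-norm one which is orthogonal to all adapted pairs and satisfies $w=\eps ve_3$ on $S_{\bar\xi}$. We show that this is impossible.

Let $\Phi_v:=\eps v(x)(0,W^\sigma_{\xi_*(x)}(x'/\eps))$, with $W^\sigma$ as in Lemma \ref{lem:reduced} and with $\xi_*$ smooth and uniformly close to $\bar\xi$. Approximating $v$ by smooth functions of compact support, we see that $(\Phi_v,v)$ is a limit in $\cV$ of adapted pairs. Thus $\tilde w:=w-\Phi_v\in V$ vanishes on $S_{\bar\xi}$, and
\[
1=\|(w,v)\|_\cH^2=\rho\int_\Omega w\cdot\tilde w .
\]
Orthogonality to the adapted pairs with $\varphi=0$ and de Rham's theorem give $w=\nabla p$ in $\Omega\setminus S_{\bar\xi}$, with $p\in H^1_{loc}$. Let $p_L$ be the truncation of $p$ at $\pm L$. Let $D$ be the distance to the string measured within the cross-section, and put $\theta_s:=\min\{1,(D/s-1)^+\}$. Then $\theta_sp_L\in H^1(\Omega)$, so $\int_\Omega\tilde w\cdot\nabla(\theta_sp_L)=0$.

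We have $|\nabla\theta_s|\le C(1+|\partial_x\bar\xi|)/s$. In each cross-section, Poincar\'e's inequality gives
\[
\int_{\{0<D<2s\}}|\tilde w|\,dx'\le C_\eps s^{3/2}\|\nabla\tilde w(x,\cdot)\|_{L^2}.
\]
Hence $\big|\int_\Omega p_L\,\tilde w\cdot\nabla\theta_s\big|\le C_\eps L\sqrt s\,(1+\|\partial_x\bar\xi\|)\|\nabla\tilde w\|_{L^2(\Omega)}$. Letting $s\to0$ and then $L\to\infty$, we obtain $\int_\Omega w\cdot\tilde w=0$, a contradiction.
\end{proof}

For $\delta>0$, we drop the constraints on $\mathcal S$, both for the solution and for the test pairs, and we drop the condition $\xi>0$. In their place we add to the left-hand side of \eqref{mom} the term
\[
-\frac1\delta\int_0^\infty\!\!\int_{S_{\xi(t)}}(u-\eps\partial_t\xi\,e_3)\cdot(\Phi-\eps\varphi e_3).
\]
This problem is posed on a fixed domain, and the usual Galerkin construction of Leray solutions gives a global solution $(u^\delta,\xi^\delta)$. Indeed, the new term is continuous in the Galerkin coefficients and dissipative. For fixed $\delta$ it is a force bounded in $L^2$, so the Aubin--Lions lemma applies. It passes to the limit because the displacements converge locally uniformly. The solution satisfies \eqref{energy} and
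\begin{equation}\label{pensmall}
\int_0^\infty\!\!\int_{S_{\xi^\delta(t)}}|u^\delta-\eps\partial_t\xi^\delta e_3|^2\le\delta\eps^2E_0 .
\end{equation}

Along a subsequence, $(u^\delta,\xi^\delta)\to(u,\xi)$ weakly in the energy spaces, and $\xi^\delta\to\xi$ locally uniformly. The limit satisfies \eqref{energy}, and by \eqref{pensmall} it satisfies $u=\eps\partial_t\xi\,e_3$ on $\mathcal S$. Let $T_*\in(0,\infty]$ be the first time at which $\min_x\xi=0$. For a test pair from Definition \ref{def:FSI} on $(0,T_*)$, the added term vanishes when $\delta$ is small. To pass to the limit in \eqref{mom}, it remains to prove that
\begin{equation}\label{strongu}
Y^\delta:=(u^\delta-u,\ \partial_t\xi^\delta-\partial_t\xi)\to0\quad\text{in }L^2(0,T';\cH)\qquad\text{for all }T'<T_* .
\end{equation}

Fix $\nu>0$ and $t_0\in[0,T']$, and apply Lemma \ref{lem:ehrling} with $\bar\xi=\xi(t_0)$. For $t$ in a neighborhood $I$ of $t_0$ and for small $\delta$, we may take $\tilde\xi=\xi^\delta(t)$, and the pairs $X_1,\dots,X_n$ are adapted to $\xi^\delta(t)$. The added term vanishes on these pairs, so the equation shows that $((u^\delta,\partial_t\xi^\delta),X_j)_\cH$ is bounded in $H^1(I)$. Therefore $(Y^\delta,X_j)_\cH\to0$ in $L^2(I)$. The last term in the lemma, evaluated at $Y^\delta$, also tends to zero in $L^2(I)$. This follows from \eqref{pensmall} and the fact that $|S_{\xi^\delta(t)}\setminus S_{\xi(t)}|\to0$.

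Covering $[0,T']$ by finitely many such intervals, we find that $\|Y^\delta\|_\cH$ is bounded by $\nu\|Y^\delta\|_\cV$ plus a function that tends to zero in $L^2(0,T')$. Since $\nu$ is arbitrary, \eqref{strongu} follows.

Thus $(u,\xi)$ is a weak solution on $(0,T_*)$. By Statement 1, $\xi\ge\mu^2/C$ on this interval. Since $\xi$ is continuous on $[0,\infty)\times[0,l]$, we conclude that $T_*=\infty$.

\subsection{Statement 3}
By \eqref{mainest} and the energy bound, $\xi\to\eta$ uniformly, and so $f[\xi]\to f[\eta]$ uniformly. By \eqref{erroreq} and Lemma \ref{lem:gap}, $\Lambda\to\lambda$ weakly in $L^2((0,T_1)\times(0,l))$.

Since $\partial_t\eta=\partial_{xx}\eta=0$ a.e. on $\{\eta=0\}$, multiplying \eqref{memorylimit} by $\lambda$ gives
\[
\cQ_{T_1}(\lambda)+\int_0^{T_1}\!\!\int_0^lf[\eta]\,\lambda=0 .
\]
Comparing with \eqref{gapconseq}, we obtain $\limsup\cQ_{T_1}(\Lambda)\le\cQ_{T_1}(\lambda)$. With the weak convergence, this implies $\limsup\cQ_{T_1}(\Lambda-\lambda)\le0$. By \eqref{Qform}, $\Lambda\to\lambda$ strongly on $(0,T_1)$. For $t\ge T_1$ we have $\Lambda\le C\mu$ and $\lambda=0$.

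Now \eqref{erroreq}, \eqref{mainest} and the bounds on $M$ and $r$ show that $\partial_t\zeta\to0$ in $L^2(0,T;H^{-1})$ for every finite $T$. Since $\partial_t\zeta$ is bounded in $L^2(0,T;H^1_0)$, it converges to zero in $L^2(0,T;L^2)$.\qed

\section{Proof of Theorem \ref{main3}}
Let $G:=g+\int_0^t\partial_{xx}\eta\,ds$, which is continuous in time with values in $L^2$. We have $\partial_t\eta-\partial_{xx}\eta=G+\lambda$. Since $\partial_t\eta=\partial_{xx}\eta=0$ a.e. on $\{\eta=0\}$ and $\lambda\ge0$, it follows that, almost everywhere,
\begin{equation}\label{LS}
\lambda=G^-\,\mathbf 1_{\{\eta=0\}},\qquad G\le\partial_t\eta-\partial_{xx}\eta\le G^+ .
\end{equation}

\subsection{Statement 1}
In $\{\eta>0\}$ we have $\lambda=0$, and in the interior of $\{\eta=0\}$ the left-hand side of the equation in \eqref{string} vanishes. This proves the claim on the support.

By Theorem \ref{main1}, $\eta$ is weakly continuous in time with values in $H^2$. Fix $t>0$, and note that $\partial_{xx}\eta(t)=0$ a.e. on $Z(t)$. For any measurable $Z'\subseteq Z(t)$, \eqref{LS} gives
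\[
0\ge-\frac1\delta\int_{Z'}\eta(t-\delta)\,dx\ge\frac1\delta\int_{t-\delta}^t\!\int_{Z'}(\partial_{xx}\eta+G)\longrightarrow\int_{Z'}G(t)\,dx .
\]
So $G(t)\le0$ a.e. on $Z(t)$. Using the other inequality in \eqref{LS}, we get
\[
0\le\frac1\delta\int_{Z(t)}\eta(t+\delta)\,dx\le\frac1\delta\int_t^{t+\delta}\!\!\int_{Z(t)}(\partial_{xx}\eta+G^+)\longrightarrow0 .
\]
On $Z(t)$, the averages $\frac1\delta\int_t^{t+\delta}\partial_t\eta\,ds=\eta(t+\delta)/\delta$ thus tend to zero in $L^1$. They are bounded in $L^2$, so \eqref{inelastic} follows.

\subsection{Statement 2}
We use the approximations \eqref{pen}, which coincide with $\eta_f$ up to time $t_1$. The function $w^\delta:=\partial_t\eta^\delta+\eta^\delta$ satisfies
\begin{equation}\label{weq}
\partial_tw^\delta-\partial_{xx}w^\delta=(1-a_\delta(\eta^\delta))\,\partial_t\eta^\delta\le(1-a_\delta(\eta^\delta))\,w^\delta+(\eta^\delta)^- ,
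\end{equation}
because $s\,a_\delta(s)\le0$. For the free motion, the same function solves a heat equation with a source in $L^\infty(0,\infty;L^2)$, so it is continuous for $t>0$. We can therefore choose a finite union $O\subset\subset(0,l)$ of open intervals which contains $Z(t_1)$ and on whose closure $w^\delta(t_1)<0$. This choice does not depend on $\delta$.

By equicontinuity, there is $t_2>t_1$ such that the functions $\eta^\delta$ are uniformly positive near $[0,t_2]\times([0,l]\setminus O)$. In that region $w^\delta$ solves the heat equation with source $\partial_t\eta^\delta$. Both $w^\delta$ and this source are bounded in $L^\infty(0,\infty;L^2)$, so interior parabolic regularity makes $w^\delta$ equicontinuous near $\{t_1\}\times\partial O$. After decreasing $t_2$, we have $w^\delta<0$ on the parabolic boundary of $(t_1,t_2)\times O$.

Test \eqref{weq} with $(w^\delta)^+$ on this set. Since $(\eta^\delta)^-\to0$ uniformly, Gronwall's lemma gives $(w^\delta)^+\to0$ in $L^2$. Hence $e^t\eta$ is non-increasing in time on $[t_1,t_2]\times O$, and $Z(t)$ is non-decreasing on $[0,t_2]$.

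Recall that $\partial_tG=\partial_{xx}\eta=0$ a.e. on the contact set. By \eqref{LS}, for a.e. $x$ the function $\lambda(\cdot,x)$ on $(0,t_2)$ is zero until $x$ enters the contact set, and it is a non-negative constant afterwards. So $F_{con}\ge0$ on $(0,t_2)\times(0,l)$. If $F_{con}$ vanished there, we would have $\eta=\eta_f$ on $(0,t_2)$. This is impossible, because $\eta_f$ takes negative values right after $t_1$.

\subsection{Statements 3 and 4}
Let $\tilde\eta$ be a Signorini solution whose contact set is non-decreasing on $[0,\tau]$. For $t<\tau$, the measure $\tilde F([0,t]\times\cdot)$ is non-negative and carried by
\[
\bigcup_{s\le t}\{\tilde\eta(s,\cdot)=0\}=\{\tilde\eta(t,\cdot)=0\}.
\]
So $\tilde\eta$ is a gluey solution on $(0,\tau)$, and it equals $\eta$ by Theorem \ref{main1}.

Finally, $\lambda$ vanishes near $t=0$ and for $t\ge T_0$. Hence $\int\varphi(x)\,dF_{con}=0$ for all $\varphi\in C_c^\infty(0,l)$, which is the first claim of Statement 4. If $F_{con}$ had a sign, it would therefore vanish, and then $\eta_f=\eta\ge0$.\qed

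\begin{thebibliography}{99}
\small
\bibitem{AP} L. Amerio, G. Prouse, Study of the motion of a string vibrating against an obstacle, Rend. Mat. 8 (1975), 563--585.
\bibitem{BRSS} E. Bonetti, E. Rocca, R. Scala, G. Schimperna, On the strongly damped wave equation with constraint, Comm. Partial Differential Equations 42 (2017); arXiv:1503.01911.
\bibitem{BCM} C. Bost, G.-H. Cottet, E. Maitre, Convergence analysis of a penalization method for the three-dimensional motion of a rigid body in an incompressible viscous fluid, SIAM J. Numer. Anal. 48 (2010), 1313--1337.
\bibitem{Brezis} H. Brezis, Probl\`emes unilat\'eraux, J. Math. Pures Appl. 51 (1972), 1--168.
\bibitem{CGH} J.-J. Casanova, C. Grandmont, M. Hillairet, On an existence theory for a fluid-beam problem encompassing possible contacts, J. \'Ec. polytech. Math. 8 (2021), 933--971.
\bibitem{CGK} A. \v Ce\v s\'ik, G. Gravina, M. Kampschulte, Inertial evolution of non-linear viscoelastic solids in the face of (self-)collision, arXiv:2212.00705.
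\bibitem{Fei} E. Feireisl, On the motion of rigid bodies in a viscous incompressible fluid, J. Evol. Equ. 3 (2003), 419--441.
\bibitem{FF} X. Fern\'andez-Real, A. Figalli, On the obstacle problem for the 1D wave equation, arXiv:1912.02539.
\bibitem{GVH} D. G\'erard-Varet, M. Hillairet, Regularity issues in the problem of fluid structure interaction, Arch. Ration. Mech. Anal. 195 (2010), 375--407.
\bibitem{GH} C. Grandmont, M. Hillairet, Existence of global strong solutions to a beam-fluid interaction system, Arch. Ration. Mech. Anal. 220 (2016), 1283--1333.
\bibitem{GSST} G. Gravina, S. Schwarzacher, O. Sou\v cek, K. T\r uma, Contactless rebound of elastic bodies in a viscous incompressible fluid, J. Fluid Mech. 942 (2022); arXiv:2011.01932.
\bibitem{Hil} M. Hillairet, Lack of collision between solid bodies in a 2D incompressible viscous flow, Comm. Partial Differential Equations 32 (2007), 1345--1371.
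\bibitem{HPS} R. M. H\"ofer, C. Prange, F. Sueur, Motion of several slender rigid filaments in a Stokes flow, arXiv:2106.03447.
\bibitem{JO} D. J. Jeffrey, Y. Onishi, The slow motion of a cylinder next to a plane wall, Quart. J. Mech. Appl. Math. 34 (1981), 129--137.
\bibitem{Lef} A. Lefebvre, Numerical simulation of gluey particles, ESAIM Math. Model. Numer. Anal. 43 (2009), 53--80.
\bibitem{LM} A. Lefebvre-Lepot, B. Maury, Micro-macro modelling of an array of spheres interacting through lubrication forces, arXiv:0802.2671.
\bibitem{Liu} Y. Liu, Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam, arXiv:2610.22090.
\bibitem{Maury} B. Maury, A gluey particle model, ESAIM Proc. 18 (2007), 133--142.
\bibitem{MOS} Y. Mori, L. Ohm, D. Spirn, Theoretical justification and error analysis for slender body theory, Comm. Pure Appl. Math. 73 (2020), 1245--1314.
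\bibitem{MT} B. Muha, S. Trifunovi\'c, Analysis of an inelastic contact problem for the damped wave equation, arXiv:2412.06185.
\bibitem{SST} J. A. San Mart\'in, V. Starovoitov, M. Tucsnak, Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid, Arch. Ration. Mech. Anal. 161 (2002), 113--147.
\bibitem{Sch} M. Schatzman, A hyperbolic problem of second order with unilateral constraints: the vibrating string with a concave obstacle, J. Math. Anal. Appl. 73 (1980), 138--191.
\bibitem{TW} K. Tawri, N. Ward, Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling condition, arXiv:2604.06362.
\end{thebibliography}

\end{document}
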